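\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{stheorem}{Theorem}[subsection]
\newtheorem{slemma}[stheorem]{Lemma}

\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[Compactifications and ends of proper actions]{On zero-dimensional compactifications and ends of arbitrary proper actions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let a non-compact locally compact group $G$ act properly on a connected, locally compact space $X$. We show that there is a greatest zero-dimensional compactification $\mu X$ to which the action extends so as to be proper, equicontinuous and indivisible off the limit set. Manoussos and Strantzalos obtained a maximal one for properly discontinuous actions on paracompact spaces. We prove that equicontinuity alone implies the other two properties, and that indivisibility alone forces the limit set to have at most two points or to be perfect. As an application, we determine the range of validity of the Hopf--Abels theorem, according to which $X$ has one, two or infinitely many ends. For a given $G$, it holds for all $X$ if and only if $G$ is not the union of an increasing sequence of compact open subgroups. For such a union every finite number of ends occurs, which corrects a statement in the literature. For arbitrary $G$, it holds whenever $X$ has fewer than $2^{\aleph_0}$ continuum components, in particular for path connected $X$, and this bound is sharp.
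\end{abstract}

\maketitle

\section*{Introduction}

The end point compactification $\varepsilon X$ is well adapted to a proper action $(G,X)$ as long as $X$ has \textit{property Z}, which means that each compact subset of $X$ lies in a compact connected one. For a general connected, locally compact space it may be too large. Manoussos and Strantzalos \cite{MS} therefore looked for zero-dimensional compactifications $Y$ of $X$ to which the action extends and in which, $L$ being the set of limit points of the orbits of $(G,X)$, the action $(G,Y\setminus L)$ is

(a) proper,

(b) equicontinuous for the uniformity inherited from $Y$, and

(c) indivisible: a net in $G$ that carries one point of $Y\setminus L$ towards $e\in L$ carries all of them towards $e$.

Their main theorem gives a maximal such $Y$ when the action is properly discontinuous and $X$ is paracompact. The purpose of this paper is to remove both restrictions, and to find out exactly what a proper action implies about the number of ends. Call a group \textit{$\sigma$-elliptic} if it is the union of an increasing sequence of compact open subgroups. Countable locally finite groups and $\mathbb{Q}_p$ are examples. For an arbitrary proper action of a non-compact locally compact group $G$ on a connected, locally compact space $X$, our main results are the following.

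(1) There is a zero-dimensional compactification $\mu X$ with the properties (a), (b) and (c) which is the \textit{greatest} one: it maps onto every other (Theorem \ref{greatest}). The three properties together are equivalent to equicontinuity on $X$ alone, and also to $(G,Y)$ being a convergence action (Theorem \ref{equiv}).

(2) The limit set has at most two points or is perfect in every $Y$ in which $(G,X)$ is merely indivisible. This applies to $\mu X$, and also to $\varepsilon X$ if $X$ is path connected (Theorem \ref{limit} and Corollary \ref{limitcor}).

(3) If $X$ has $n$ ends, $2\le n<\infty$, there are just two possibilities. Either $n=2$, $\mu X=\varepsilon X$ and $G$ acts properly by isometries on $\mathbb{R}$, or $G$ is $\sigma$-elliptic and $X$ has at least $2^{\aleph_0}$ continuum components (Theorem \ref{dichotomy}).

(4) If $G$ is $\sigma$-elliptic, every compact totally disconnected $G$-space with more than one point is the space of ends of some such $X$ (Theorem \ref{hanoi}).

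As an application we obtain, for each $G$, the complete list of the $n\in\{1,2,\dots,\infty\}$ that occur as numbers of ends (Theorem \ref{list}). By (4), every countably infinite locally finite group acts properly discontinuously on a connected, locally compact, metrizable space with exactly three ends. Hence Proposition 5.2 and Theorem 7.1(a) of \cite{MS} are not correct as stated. By (3), their conclusions hold for every group that is not $\sigma$-elliptic, with no need of discrete subgroups or paracompactness.

We now indicate how these results are related to earlier work. The alternative ``one, two or infinitely many ends'' goes back to Hopf \cite{Hopf} and Freudenthal \cite{Fr}. Abels \cite{Ab1} proved it for proper actions on spaces with property Z, together with (a) and (c) for $\varepsilon X$. Lam \cite{Lam} obtained a similar alternative for the exceptional set of an action that is both equicontinuous and indivisible. For locally connected spaces the convergence property of $\varepsilon X$ is well known (see \cite[Cor. 3.10]{HW}), and the argument with boundaries by which we derive it is the classical one. The shrinking of compact sets in Theorem \ref{equiv}(ii) is the perspectivity property, which de Souza \cite{dS} studies for properly discontinuous cocompact actions and shows to be preserved by limits of compactifications.

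There is a parallel theory of compactifications of the group itself, the Specker compactifications \cite{Ab2}. For compactly generated groups they give convergence actions \cite[Th. D]{To}, and this is the first case in our proof of (2). Countable locally finite groups are known to be exceptional in that theory, by work of Scott and Sonneborn \cite{ScS} and of Abels; see the account in \cite{Co}. What is new in (3) and (4) is that the exception survives on connected spaces, but not on path connected ones. The only result of that theory which we use without proof is the theorem of Holt and Cornulier quoted in \ref{groups}.

\section{Preliminaries}

All spaces are Hausdorff and all actions are continuous. A subset of a locally compact space is \textit{bounded} if its closure in that space is compact. A \textit{continuum} is a compact connected space.

\subsection{}\label{comp}
Let $X$ be connected, locally compact and non-compact. A compactification $Y$ of $X$ is \textit{zero-dimensional} if its remainder $E=Y\setminus X$, which is compact, is totally disconnected. We write $Y\le Y'$ if the identity of $X$ extends to a continuous map $Y'\to Y$. Such a map sends remainder onto remainder. The greatest zero-dimensional compactification is $\varepsilon X$, and the points of its remainder are the \textit{ends} of $X$. Every homeomorphism of $X$ extends to $\varepsilon X$.

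Call an open set $U\subseteq Y$ \textit{admissible} if its boundary $\partial U$ lies in $X$. If $A\subseteq O\subseteq Y$ with $A$ closed and $O$ open, there is an admissible $U$ with $A\subseteq U\subseteq\overline U\subseteq O$. Indeed, choose a clopen subset $A'$ of $E$ with $A\cap E\subseteq A'\subseteq O$, and apply normality to $A\cup A'\subseteq O\setminus(E\setminus A')$. Since $Y$ is connected, for non-empty open $U,V\subseteq Y$ we have
\begin{equation}\label{cover}
\partial U\subseteq V\ \text{ and }\ \partial V\subseteq U\quad\Longrightarrow\quad U\cup V=Y.
\end{equation}

Given an action $(G,X)$, we call $Y$ \textit{equivariant} if every $g\in G$ extends to a homeomorphism of $Y$. The extended action is then continuous \cite[Prop. 1.1.3]{MS}. To recall the reason, let $V,U$ be non-empty admissible sets with $\overline V\subseteq U\ne Y$. For $g$ near $1$, \eqref{cover} applies to $U$ and $g(Y\setminus\overline V)$ and gives $g\overline V\subseteq U$.

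\begin{slemma}\label{criterion}
Let $Y$ be a zero-dimensional compactification of $X$. If each $e\in Y\setminus X$ has a basis of neighborhoods $W$ with $W\cap X$ connected, then $Y=\varepsilon X$.
\end{slemma}

\begin{proof}
The fibre of $\varepsilon X\to Y$ over $e$ is the intersection of the closures in $\varepsilon X$ of the sets $W\cap X$. As a directed intersection of continua it is connected. It consists of ends, so it is a point.
\end{proof}

\subsection{}\label{proper}
Throughout, $G$ is a non-compact locally compact group and $G_0$ is its identity component. An action on a locally compact space $X$ is \textit{proper} if
$$G(K,K')=\{g\in G\mid gK\cap K'\ne\emptyset\}$$
is compact for all compact $K,K'\subseteq X$. We write $g_i\to\infty$, and call the net \textit{divergent}, if it eventually leaves every compact set.

Let $X\neq\emptyset$ be connected, let $(G,X)$ be proper, and let $Y$ be an equivariant zero-dimensional compactification. The \textit{limit set} $L$ consists of the limits in $Y$ of the nets $g_ix$ with $x\in X$ and $g_i\to\infty$. It is a non-empty invariant subset of $E$. The action on an invariant set $R$, where $X\subseteq R\subseteq Y\setminus L$, is \textit{indivisible} if $g_iy_0\to e\in L$ for one $y_0\in R$ implies $g_iy\to e$ for all $y\in R$. Such a net is necessarily divergent. If $(G,X)$ is indivisible, then
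\begin{equation}\label{Lorbit}
L=E\cap\overline{Gx}\qquad\text{for every }x\in X,
\end{equation}
and in particular $L$ is compact. Equicontinuity will always mean equicontinuity at each point, for the uniformity inherited from $Y$.

Two points of $X$ are in the same \textit{continuum component} if some continuum in $X$ contains both. If there is only one such component, $X$ is a \textit{semicontinuum}. Path connected spaces and spaces with property Z are semicontinua.

\begin{slemma}\label{continuum}
Let $K\subseteq X$ be a continuum and $x\in K$. If $g_i\to\infty$ and $g_ix\to a$, then $g_i\to a$ uniformly on $K$.
\end{slemma}

\begin{proof}
Let $U$ be an admissible neighborhood of $a$. Eventually $g_iK$ meets $U$ and, by properness, misses $\partial U$. Being connected, it then lies in $U$.
\end{proof}

We shall also need one proper $G$-space to start from. The space of measures in the next proof is that of Kasparov and Skandalis \cite{KS}.

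\begin{slemma}\label{KSspace}
The group $G$ acts properly on a path connected, locally compact space $Z$ in which each compact set lies in a compact set with path connected complement. In particular, $Z$ has one end. Moreover, each compact subgroup of $G$ is the stabilizer of a point of $Z$.
\end{slemma}

\begin{proof}
Let $Z'$ be the set of positive Radon measures $m$ on $G$ with $\frac12<m(G)\le1$, with the vague topology and the action by left translation. It is convex, and open in the compact space of positive measures of mass at most $1$. It is covered by the open sets $O_\varphi=\{m\mid m(\varphi)>\frac12\}$, where $\varphi\in C_c(G)$ and $0\le\varphi\le1$. If $gO_\varphi$ meets $O_\psi$, then $g\operatorname{supp}\varphi$ meets $\operatorname{supp}\psi$. So the action is proper, and $Z'$ is not compact. A compact subgroup is the stabilizer of its normalized Haar measure. Now take $Z=Z'\times\mathbb{R}$, with the trivial action on $\mathbb{R}$, and the compact sets $K'\times[-n,n]$.
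\end{proof}

\subsection{}
Let $G$ act on a compact space $Y$. A net $\{g_i\}$ is \textit{collapsing}, with \textit{attracting point} $a$ and \textit{repelling point} $b$, if for all neighborhoods $U$ of $a$ and $V$ of $b$ we eventually have $g_i(Y\setminus V)\subseteq U$. We allow $a=b$. The inclusion means $U\cup g_iV=Y$, so $\{g_i^{-1}\}$ is then collapsing with $a$ and $b$ interchanged. The action is a \textit{convergence action} if every divergent net has a collapsing subnet (cf. \cite{GM}, \cite{To}).

\subsection{}\label{groups}
A locally compact group is \textit{regionally elliptic} if each compact subset lies in a compact open subgroup. Equivalently, all its compactly generated open subgroups are compact. It is $\sigma$-elliptic if and only if it is regionally elliptic and $\sigma$-compact. Open subgroups of finite index in compactly generated groups are compactly generated. Hence an open subgroup of finite index in $G$ is $\sigma$-elliptic if and only if $G$ is.

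The following is due to Holt \cite{Holt} for discrete groups and to Cornulier \cite[Th. 1.26]{Co} in general.

\begin{stheorem}\label{holt}
If $G$ is regionally elliptic and not $\sigma$-compact, then $G$ is one-ended. That is, if $M\subseteq G$ and $SM\setminus M$ is bounded for every compact $S\subseteq G$, then $M$ or $G\setminus M$ is bounded.
\end{stheorem}

\section{Two counterexamples}

\subsection{}
The first example shows that a proper action of a $\sigma$-elliptic group puts no restriction on the ends.

\begin{stheorem}\label{hanoi}
Let $G$ be $\sigma$-elliptic, and let $E$ be a compact totally disconnected $G$-space with at least two points. Then $G$ acts properly on a connected, locally compact space $X$ whose space of ends is equivariantly homeomorphic to $E$. If $E$ is finite with trivial action, $X$ can be chosen separable, metrizable and one-dimensional.
\end{stheorem}

\begin{proof}
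Embed $E$ equivariantly in a compact $G$-space $C$ that is path connected and locally path connected. The space of Radon probability measures on $E$ will do. If $E$ is finite with trivial action, take instead $C=[0,1]$ with trivial action.

Write $G=\bigcup_n H_n$ with compact open subgroups $H_0\subsetneq H_1\subsetneq\cdots$, and put $\Omega=G/H_0$ and $B_n=H_n/H_0$. The translates of the finite set $B_n$ are the \textit{blocks of level $n$}. Two blocks are nested or disjoint, and a block of level $n+1$ is a finite disjoint union of blocks of level $n$. Say that a function with values in $C$ is \textit{flat} on a block if it is constant there and the constant belongs to $E$. Define
$$Y=\{c\in C^\Omega\mid \text{$c$ is flat on at least one of any two disjoint blocks}\}.$$
Flatness on a given block is a closed condition, so $Y$ is compact. The group acts continuously on $Y$ by $(gc)(\omega)=g\,c(g^{-1}\omega)$. We identify $E$, equivariantly, with the set of constant functions with value in $E$, and put $X=Y\setminus E$.

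\medskip
\textit{Claim 1: The action $(G,X)$ is proper.}

Let $O_n$ be the set of $c\in Y$ that are not flat on $B_n$. These open sets increase and their union is $X$, so each compact subset of $X$ lies in one of them. If $g\notin H_n$, the blocks $B_n$ and $gB_n$ are disjoint, and therefore $O_n\cap gO_n=\emptyset$. This proves the claim.

\medskip
Fix $e\in E$, a path connected neighborhood $N$ of $e$ in $C$, and $m\ge0$. Put $W=\{c\in Y\mid c(B_m)\subseteq N\}$. For a block $B$, let $W_B$ be the space of those $c\in C^B$ which are flat on at least one of any two disjoint blocks in $B$ and satisfy $c(B\cap B_m)\subseteq N$.

\medskip
\textit{Claim 2: Each $W_B$ is path connected.}

We use a recursion like that of the Towers of Hanoi. At level $0$, $W_B$ is $N$ or $C$. Let $B$ have level $n+1$, and let $B^1,\dots,B^k$ be its blocks of level $n$. A function belongs to $W_B$ if and only if its restriction to each $B^j$ belongs to $W_{B^j}$ and it is flat on all the $B^j$ but at most one. Given $c\in W_B$, number the blocks so that $c$ is flat on $B^2,\dots,B^k$. Deform $c|_{B^1}$ within $W_{B^1}$ to the constant $e$, leaving the other values fixed. Then do the same on $B^2$, and so on. At each moment at most one $B^j$ is not flat, so this is a path in $W_B$ from $c$ to the constant $e$.

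\medskip
\textit{Claim 3: $W\cap X$ is connected and dense in $W$.}

Choose $e_0\ne e_1$ in $E$. Let $z$ be the function on $\Omega\setminus B_0$ whose value on $B_{k+1}\setminus B_k$ is $e_0$ for even $k$ and $e_1$ for odd $k$ (compare \cite{ScS}). For $n\ge m$ put
$$P_n=\{c\in C^\Omega\mid c|_{B_n}\in W_{B_n}\ \text{ and }\ c=z\text{ outside }B_n\}.$$
A block disjoint from $B_n$ lies in a single $B_{k+1}\setminus B_k$ with $k\geq n$, so each $c\in P_n$ is flat on it. Two disjoint blocks that both meet $B_n$ are both contained in $B_n$. Hence $P_n\subseteq W$. Since $z$ is not constant outside $B_n$, we have $P_n\subseteq W\cap X$. The sets $P_n$ increase, and they are connected by Claim 2. Each $c\in W$ agrees on $B_n$ with an element of $P_n$. So $\bigcup_nP_n$ is a connected subset of $W\cap X$ that is dense in $W$, and the claim follows.

\medskip
For $N=C$, Claim 3 says that $X$ is connected and that $Y$ is a compactification of $X$. As $N$ and $m$ vary, the sets $W$ form a basis of neighborhoods of $e$. By Lemma \ref{criterion}, $Y=\varepsilon X$.

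Finally, let $E$ be finite and $C=[0,1]$. Then $Y$ is metrizable, since $\Omega$ is countable. A point of $Y$ has at most one coordinate outside $E$. Thus $Y$ is a countable union of closed sets that embed in $[0,1]\times E^{\mathbb{N}}$, and $\dim X=1$ by the countable sum theorem.
\end{proof}

\subsection{}
The second example, of lamplighter type, shows that $\varepsilon X$ can fail to have property (b) for every group with compact identity component, even if $X$ is path connected. An example for $\mathbb{Z}$, based on the Alexandroff square, is given in \cite[Section 2]{MS}.

\begin{stheorem}\label{lamp}
If $G_0$ is compact, then $G$ acts properly on a path connected, locally compact space $X$ with infinitely many ends, in such a way that $(G,X)$ is not equicontinuous in $\varepsilon X$.
\end{stheorem}

\begin{proof}
By van Dantzig's theorem, $G$ has a compact open subgroup $P$. The set $\Omega=G/P$ is infinite. Let $Z$ be as in Lemma \ref{KSspace}, and let $Z^+=Z\cup\{\infty\}$ be its one-point compactification. There is an equivariant injection $\omega\mapsto z_\omega$ of $\Omega$ in $Z$, and each compact subset of $Z$ contains only finitely many $z_\omega$. Let $T\subseteq[0,1]^\Omega$ be the compact set of functions that are non-zero at no more than one point. Its $\{0,1\}$-valued members form the set $D=\{0\}\cup\{\delta_\omega\mid\omega\in\Omega\}$. Put
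$$Y=\{(z,c)\in Z^+\times T\mid c(\omega)\in\{0,1\}\text{ for all $\omega$ with }z\ne z_\omega\}$$
and $X=Y\setminus(\{\infty\}\times D)$. Then $Y$ is a compact $G$-space and $X$ is open and dense in it. The action on $X$ is proper, because $X$ maps equivariantly to $Z$.

Let $K\subseteq Z$ be compact with $Z\setminus K$ path connected, let $F=\{\omega\mid z_\omega\in K\}$, and let $d\in D$. The set
$$W=\{(z,c)\in Y\mid z\notin K,\ c|_F=d|_F\}$$
is open, and such sets form a basis at $(\infty,d)$. Let $(z,c)\in W\cap X$, and suppose $c(\omega)\neq0$ for some $\omega\notin F$. If $z\ne z_\omega$, then $c\in D$ and we can move $z$ to $z_\omega$ inside $Z\setminus K$. After that we can lower $c(\omega)$ to $0$. So every point of $W\cap X$ is joined within $W\cap X$ to the path connected set $(Z\setminus K)\times\{d\cdot1_F\}$. For $K=\emptyset$ this shows that $X$ is path connected, and Lemma \ref{criterion} now gives $Y=\varepsilon X$.

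Fix $z\in Z$ and $\omega\in\Omega$. As $g\to\infty$, the point $(z,\delta_{g^{-1}\omega})$ tends to $(z,0)$. The images of these two points under $g$ have $\omega$-coordinates $1$ and $0$. So the action is not equicontinuous at $(z,0)$.
\end{proof}

\section{The embedded action and its basic properties}

From now on $(G,X)$ is a proper action on a connected, locally compact space, and $x_0\in X$ is an arbitrary base point.

\begin{theorem}\label{equiv}
For an equivariant zero-dimensional compactification $Y$ of $X$, with limit set $L$, the following are equivalent.

\textup{(i)} The action $(G,X)$ is equicontinuous.

\textup{(ii)} If $g_i\to\infty$ and $g_ix_0\to a$, then $g_i\to a$ uniformly on compact subsets of $X$.

\textup{(iii)} $(G,Y)$ is a convergence action.

\textup{(iv)} The action $(G,Y\setminus L)$ is proper, equicontinuous and indivisible.
\end{theorem}

\begin{proof}
(i)$\Rightarrow$(ii). By Ascoli's theorem, the maps $g:X\to Y$, $g\in G$, form a relatively compact subset of $C(X,Y)$ for the topology of compact convergence. Let $\varphi$ be a cluster point of $\{g_i\}$ in this space. By properness, $\varphi(X)\subseteq Y\setminus X$. Since $X$ is connected and $Y\setminus X$ is totally disconnected, $\varphi$ is constant, and its value is $\varphi(x_0)=a$. Having only this cluster point, the net converges to it.

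(ii)$\Rightarrow$(iii). Let $g_i\to\infty$. Passing to a subnet, assume $g_ix_0\to a$ and $g_i^{-1}x_0\to b$. Let $U$ and $V$ be admissible neighborhoods of $a$ and $b$. Their boundaries are compact subsets of $X$, so eventually $g_i\partial V\subseteq U$ and $g_i^{-1}\partial U\subseteq V$. By \eqref{cover}, $U\cup g_iV=Y$.

(iii)$\Rightarrow$(iv). Let a divergent net $\{g_i\}$ be collapsing with points $a$ and $b$. For $x\in X\setminus\{a,b\}$ we have $g_ix\to a$ and $g_i^{-1}x\to b$, so $a,b\in L$. Consequently:
\begin{itemize}
\item[($*$)] every divergent net has a subnet that converges, locally uniformly on $Y\setminus L$, to a constant belonging to $L$.
\end{itemize}
If $g_iy_0\to e\in L$ for some $y_0\in Y\setminus L$, apply ($*$) to an arbitrary subnet of $\{g_i\}$. The constant obtained must be $e$, so $g_iy\to e$ for all $y\in Y\setminus L$. This proves indivisibility, and $L$ is closed by \eqref{Lorbit}. If $K,K'\subseteq Y\setminus L$ are compact, ($*$) shows that the closed set $G(K,K')$ contains no divergent net. This proves properness.

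If equicontinuity failed at $y\in Y\setminus L$, there would be nets $y_i\to y$ and $\{g_i\}$ with $(g_iy_i,g_iy)$ outside a fixed entourage. We may assume that $\{g_i\}$ either converges in $G$ or converges as in ($*$). In both cases $g_iy_i$ and $g_iy$ have the same limit, a contradiction.

(iv)$\Rightarrow$(i). This holds because $X\subseteq Y\setminus L$.
\end{proof}

\begin{remark}
Neither of the other two properties in (iv) suffices on its own. In Theorem \ref{hanoi} with $C=[0,1]$, a function that differs from the constant $e\in E$ at exactly one point has an orbit converging to $e$. So $L=E$, and $(G,Y\setminus L)$ is proper but not indivisible. In Theorem \ref{lamp} all orbits in $Y$ converge to $(\infty,0)$. So $(G,Y\setminus L)$ is indivisible but not equicontinuous.
\end{remark}

\section{The greatest compactification $\mu X$ and the cardinality of the limit set}

\begin{theorem}\label{greatest}
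Let a non-compact locally compact group $G$ act properly on a connected, locally compact space $X$. There is an equivariant zero-dimensional compactification $\mu X$ with the following property. For any equivariant zero-dimensional compactification $Y$ of $X$, the action $(G,Y\setminus L)$ is proper, equicontinuous and indivisible if and only if $Y\le\mu X$. If $X$ has property Z, then $\mu X=\varepsilon X$.
\end{theorem}

\begin{proof}
Let $\{Y_j\}$ be the set of equivariant zero-dimensional compactifications, regarded as quotients of $\varepsilon X$, that satisfy condition (i) of Theorem \ref{equiv}. The one-point compactification satisfies (ii), by properness, so it is among them. Let $\mu X$ be the closure of the diagonal copy of $X$ in $\prod_jY_j$. This is an equivariant compactification with $\mu X\ge Y_j$ for all $j$. Its remainder lies in $\prod_j(Y_j\setminus X)$, hence is totally disconnected.

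Equicontinuity of a family of maps into a product can be checked coordinatewise, so $\mu X$ satisfies (i). So does every equivariant $Y\le\mu X$, since the map $\mu X\to Y$ is uniformly continuous. The first assertion now follows from Theorem \ref{equiv}. If $X$ has property Z, then $\varepsilon X$ satisfies (ii) by Lemma \ref{continuum}.
\end{proof}

\begin{remark}
Connectedness cannot be omitted. Let $\mathbb{Z}$ act on $X=\mathbb{Z}\times\mathbb{N}$ by translating the first coordinate, and consider the maps $\varphi_\pm(n,k)=n\pm k$ into $\overline{\mathbb{Z}}=\mathbb{Z}\cup\{\pm\infty\}$. Let $X^+$ be the one-point compactification, and let $Y_\pm$ be the closure of the graph of $\varphi_\pm$ in $X^+\times\overline{\mathbb{Z}}$. Both $Y_\pm$ have remainder $\overline{\mathbb{Z}}$, limit set $\{\pm\infty\}$, and the properties (a), (b), (c). In an equivariant $Y$ above both of them, the set where $\varphi_+=+\infty$ and $\varphi_-=-\infty$ is compact, invariant and disjoint from $L$. It contains the cluster points of the sequence $(0,k)$, so it is not empty. Thus $(\mathbb{Z},Y\setminus L)$ is not proper.
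\end{remark}

We turn to the limit set, for which equicontinuity is not needed.

\begin{theorem}\label{limit}
Let $Y$ be an equivariant zero-dimensional compactification in which $(G,X)$ is indivisible. Then $L$ has at most two points or is a perfect compact set.
\end{theorem}

The proof uses the following lemma, obtained by a standard Baire category argument.

\begin{lemma}\label{baire}
Under the assumptions of Theorem \ref{limit}, if $g_i\to\infty$ and $g_ix_0\to a$, then $g_i\to a$ uniformly on $Sx_0$ for every compact $S\subseteq G$.
\end{lemma}

\begin{proof}
Let $U$ be an open neighborhood of $a$. Choose a continuous $f:Y\to[0,1]$ that takes only the values $0$ and $1$ near $Y\setminus X$, vanishes outside $U$, and has $f(a)=1$. Put $u(g)=f(gx_0)$. By indivisibility, for each fixed $s$ we have $u(gs)=u(g)$ for all $g$ outside a compact set. It suffices to show that
$$Q=\{g\in G\mid u(gs)\ne u(g)\text{ for some }s\in S\}$$
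is bounded. An unbounded subset of $G$ has a countable unbounded subset, and the latter lies, together with $S$, in a $\sigma$-compact open subgroup. So we may assume that there are compact sets $K_n\subseteq G$ such that each compact set lies in one of them. The closed sets
$$T_n=\{s\in G\mid u(gs)=u(g)\text{ for all }g\notin K_n\}$$
cover $G$. By Baire's theorem some $T_n$ has an interior point, so $S\subseteq FT_n$ with $F$ finite. For $g$ outside a suitable compact set we have $gr\notin K_n$ and $u(gr)=u(g)$ for all $r\in F$. Then $u(grt)=u(g)$ for all $r\in F$ and $t\in T_n$, and hence $g\notin Q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{limit}]
By \eqref{Lorbit}, $L$ is compact. For a closed non-compact subgroup $H$, the action $(H,X)$ is again proper and indivisible. We denote its limit set by $L_H$. For an admissible $U$ and a compact symmetric neighborhood $S$ of $1$, put
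\begin{gather*}
M_U=\{g\in G\mid gx_0\in U\},\\
\partial_SM_U=\{g\in G\mid gS\text{ meets both }M_U\text{ and }G\setminus M_U\}.
\end{gather*}
No point of $L$ lies in $\partial U$, so $\partial_SM_U$ is bounded by Lemma \ref{baire}.

\medskip
\textit{Case 1: $G$ is compactly generated} (cf. \cite{Ab2}, \cite{To}).

Let $S$ generate $G$, and let $a\in L$. Choose $g_i\to\infty$ with $g_ix_0\to a$ and $g_i^{-1}x_0\to b$ for some $b$. Let $U$ and $V$ be admissible neighborhoods of $a$ and $b$. By Lemma \ref{baire}, eventually $g_i\partial_SM_V\subseteq M_U$ and $\partial_SM_U\subseteq g_iM_V$. The complement of $M_U\cup g_iM_V$ is then stable under right multiplication by $S$. It is not all of $G$, so it is empty. Thus $g_i$ maps $Gx_0\setminus V$ into $U$, and therefore $L\setminus\overline V$ into $\overline U$. It follows that $g_ip\to a$ for every $p\in L\setminus\{b\}$. If $L$ has at least three points, choose distinct $p,q\in L\setminus\{b\}$. The points $g_ip\ne g_iq$ of $L$ both tend to $a$, so $a$ is not isolated.

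\medskip
\textit{Case 2: $G$ is not regionally elliptic.}

Choose $S$ so that it generates a non-compact subgroup $H$. We first show that $GL_H$ is dense in $L$. Let $U$ be an admissible set meeting $L$, so that $M_U$ is unbounded. Only finitely many cosets $gH$ meet $\partial_SM_U$, and each of the others is contained in $M_U$ or disjoint from it. Hence $M_U$ either contains a coset or lies in finitely many cosets. In both cases $M_U\cap gH$ is unbounded for some $g$, and so $\overline U$ meets $gL_H$. This proves the density.

Now let $a$ be an isolated point of $L$. Then $a\in gL_H$ for some $g$. For each compactly generated open subgroup $H'$ containing $H$ and $g$, the point $a$ is an isolated point of $L_{H'}$. By Case 1, $L_{H'}$ has at most two points. These sets form a directed family, so their union has at most two points. The union contains $GL_H$, hence it equals $L$.

\medskip
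\textit{Case 3: $G$ is regionally elliptic.}

We claim that every non-empty closed invariant set $A\subseteq Y$ contains $L$. Suppose $p\in L\setminus A$, and choose an admissible $U\supseteq A$ with $p\notin\overline U$. Let $H$ be a compact open subgroup. The set $\{y\in Y\mid Hy\subseteq U\}$ is open, contains $A$ and misses $p$. Since $Y$ is connected, this set has a boundary point $y$. Then $Hy\subseteq\overline U$ and $Hy\not\subseteq U$. So the compact set $\{x\in\partial U\mid Hx\subseteq\overline U\}$ is not empty. The subgroups $H$ form a directed family covering $G$. By compactness there is $x\in\partial U\subseteq X$ with $Gx\subseteq\overline U$. By \eqref{Lorbit}, $L\subseteq\overline U$, a contradiction.

If $L$ has an isolated point, the claim shows that the closed invariant set of its non-isolated points is empty. So $L$ is finite, and is fixed pointwise by an open subgroup $G'$ of finite index. The claim, applied to $G'$, gives $\emptyset\ne L_{G'}\subseteq\{p\}$ for every $p\in L$. Hence $L$ is a single point.
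\end{proof}

\begin{corollary}\label{limitcor}
\textup{(a)} The limit set $\mu L$ in $\mu X$ has at most two points or is perfect. It has at most two points if the center of $G$ is not compact.

\textup{(b)} If $X$ is a semicontinuum, the limit set in $\varepsilon X$ has at most two points or is perfect.
\end{corollary}

\begin{proof}
Theorem \ref{limit} applies in (a) by Theorem \ref{greatest}, and in (b) by Lemma \ref{continuum}. If $z$ is central and $p=\lim g_ix_0\in\mu L$, then $zp=\lim g_izx_0=p$. A non-compact center contains a net that is collapsing on $\mu X$, with points $a$ and $b$ say. This net fixes $\mu L$ pointwise, so $\mu L\subseteq\{a,b\}$.
\end{proof}

\section{Compactifications with finite remainder}

In this section $Y$ is an equivariant compactification of $X$ whose remainder $E$ is finite and has at least two points. We denote by $G'$ the kernel of the action on $E$. It is open and of finite index in $G$, hence non-compact.

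\begin{proposition}\label{two}
If $Y\le\mu X$, then $E$ has exactly two points, and $X=\langle t\rangle D$ for a discrete infinite cyclic subgroup $\langle t\rangle$ of $G$ and a bounded set $D\subseteq X$. Moreover, $G$ acts properly by isometries on $\mathbb{R}$.
\end{proposition}

\begin{proof}
By Theorem \ref{equiv} there is a divergent collapsing net in $G'$, with points $a$ and $b$. It fixes $E$ pointwise, so $E=\{a,b\}$ and $a\neq b$. Let $U$ and $V$ be open neighborhoods of $a$ and $b$ with disjoint closures. As $Y$ is connected, we may take $x_0\notin U\cup V$. Put $F=Y\setminus V$. Some member $t$ of the net satisfies
$$tF\subseteq U\subseteq F,\qquad t^{-1}(Y\setminus U)\subseteq V\subseteq Y\setminus U.$$
For $n\ge1$ the point $t^nx_0$ lies in the closed set $tF$, which does not contain $x_0$. Hence $\langle t\rangle$ is infinite and discrete, and so closed. By properness and the above inclusions, $t^nx_0\to a$ and $t^{-n}x_0\to b$ as $n\to+\infty$. By indivisibility the same holds for every $x\in X$. So there is an integer $n$ with $t^nx\in F$ and $t^{n-1}x\notin F$. Thus $X=\langle t\rangle D$ with $D=F\setminus tF$. This set misses the neighborhoods $tF$ of $a$ and $V$ of $b$, so it is bounded in $X$. It follows that $G=\langle t\rangle\Delta$ with $\Delta=\{g\mid gx_0\in D\}$. The Borel set $\Delta$ is bounded, and its left Haar measure $|\Delta|$ is positive because countably many translates cover $G$.

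The action on $\mathbb{R}$ comes from the usual transfer construction. Let $\chi:G\to\{\pm1\}$ be the homomorphism with kernel $G'$. Choose a continuous $f:Y\to\mathbb{R}$ equal to $1$ near $a$ and to $-1$ near $b$, and set
$$\tau(s)=\int_G\bigl(f(sgx_0)-\chi(s)f(gx_0)\bigr)\,dg.$$
For $s$ in a compact set, the integrand vanishes outside a fixed compact set. So $\tau$ is well defined and continuous. Left invariance gives $\tau(ss')=\tau(s)+\chi(s)\tau(s')$. Hence $s\cdot r=\chi(s)r+\tau(s)$ defines an isometric action on $\mathbb{R}$. The function $f-(2\cdot1_F-1)$ is bounded and has compact support in $X$, so we may compute $\tau(t)$ with $2\cdot 1_F-1$ in place of $f$. This gives $\tau(t)=2|t^{-1}\Delta|>0$. Since $\tau(t^ng)=n\tau(t)+\tau(g)$ and $G=\langle t\rangle\Delta$, the map $\tau$ is proper, and so is the action.
\end{proof}

\begin{proposition}\label{automatic}
If $G$ is not $\sigma$-elliptic, then $Y\le\mu X$.
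\end{proposition}

\begin{proof}
The group $G'$ is not $\sigma$-elliptic, and equicontinuity of $(G',X)$ implies that of $(G,X)$. So we may assume that $G$ fixes $E$ pointwise. Choose a continuous $f:Y\to\mathbb{R}$ that is injective on $E$ and constant near each point of $E$. For each compact $S\subseteq G$ there is a compact $C_S\subseteq X$ such that $f(sx)=f(x)$ for $s\in S$ and $x\notin C_S$. For compact $K\subseteq X$, let $\Phi_K(g)$ be the function $x\mapsto f(gx)$ on $K$. Then
\begin{equation}\label{almost}
\Phi_K(sg)=\Phi_K(g)\qquad\text{for }s\in S,\ g\notin G(K,C_S).
\end{equation}

\textit{Claim: If each $\Phi_K$ takes only finitely many values outside some compact subset of $G$, then $Y\leq\mu X$.}

Suppose that condition (ii) of Theorem \ref{equiv} fails. Then there are a divergent net with $g_ix_0\to a$, an open neighborhood $U$ of $a$, and a compact $K_0\subseteq X$ with $g_iK_0\not\subseteq U$ for all $i$. We may take the net to be universal. Then, for every $K$, the value $\Phi_K(g_i)$ is eventually independent of $i$. Since $X$ is locally compact, these eventual values are the restrictions of a continuous function on $X$. By properness this function takes its values in the finite set $f(E)$. As $X$ is connected, it is the constant $f(a)$. So eventually $g_iK_0\subseteq f^{-1}(f(a))$. But $f^{-1}(f(a))\setminus U$ is a compact subset of $X$, and $g_iK_0$ eventually misses it. This contradiction proves the claim.

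\medskip
\textit{Case 1: $G$ is compactly generated.}

Let $S$ be a compact symmetric neighborhood of $1$ generating $G$. Given $K$, choose $r$ with $G(K,C_S)\subseteq S^r$. Write $g\notin S^r$ as a shortest word in $S$ and delete letters from the left. By \eqref{almost}, $\Phi_K(g)=\Phi_K(h)$ for some $h$ in $T=S^{r+1}\setminus S^r$. The bounded set $T$ is covered by finitely many sets $Sh$ with $h\in T$, and $\Phi_K$ is constant on each of them by \eqref{almost}. So the claim applies.

\medskip
\textit{Case 2: $G$ is not regionally elliptic.}

There is a non-compact, compactly generated open subgroup $H$. Case 1 and Proposition \ref{two}, applied to $H$, give $X=\langle t\rangle D$ with $t\in H$ and $D$ bounded. Then $G=\langle t\rangle\,G(\{x_0\},\overline D)$. So $G$ itself is compactly generated, and Case 1 applies.

\medskip
\textit{Case 3: $G$ is regionally elliptic and not $\sigma$-compact.}

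Let $P$ be a compact open subgroup. Given $K$, put $B=P\,G(K,C_P)$. By \eqref{almost}, $\Phi_K$ is constant on each coset $Pg$ outside the compact set $B$. Suppose that it takes infinitely many values outside $B$. Divide these values into two infinite sets, and let $M$ be the set of $g\notin B$ whose value lies in the first. Both $M$ and $G\setminus M$ contain infinitely many cosets of $P$, so both are unbounded. On the other hand, \eqref{almost} gives $SM\setminus M\subseteq B\cup S\,G(K,C_S)$ for every compact $S$. This contradicts Theorem \ref{holt}. So the claim applies again.
\end{proof}

For the remaining groups, we show that $X$ must be very far from path connected.

\begin{proposition}\label{many}
If $G$ is $\sigma$-elliptic, then $X$ has at least $2^{\aleph_0}$ continuum components.
\end{proposition}

\begin{proof}
Passing to $G'$, assume that $G$ fixes $E$ pointwise. Choose a continuous $f:Y\to[0,1]$ equal to $0$ near one point of $E$ and to $1$ near the others. For a compact open subgroup $H$, with normalized Haar measure $\lambda_H$, put
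$$f_H(y)=\int_Hf(hy)\,d\lambda_H(h).$$
This function is continuous and $H$-invariant, and it agrees with $f$ near $E$. So $f_H(Y)=[0,1]$, and the closure $D_H$ of $\{y\mid 0<f_H(y)<1\}$ is a compact subset of $X$. Since $G$ has infinite Haar measure, we can choose compact open subgroups $H_0\subseteq H_1\subseteq\cdots$ with union $G$ such that, writing $f_k$, $D_k$, $\lambda_k$ for $f_{H_k}$, $D_{H_k}$, $\lambda_{H_k}$,
$$G(D_k,D_k)\subseteq H_{k+1}\quad\text{and}\quad\lambda_{k+1}\bigl(G(D_k,D_k)\bigr)<\tfrac16.$$
If $hy$ and $h'y$ both lie in $D_k$, then $h\in G(D_k,D_k)h'$. As $\lambda_{k+1}$ is bi-invariant, for every $y\in Y$ we get
\begin{gather}
\lambda_{k+1}\{h\in H_{k+1}\mid hy\in D_k\}<\tfrac16,\label{small}\\
f_{k+1}(y)=\int_{H_{k+1}}f_k(hy)\,d\lambda_{k+1}(h).\label{average}
\end{gather}

\textit{Claim: Let $\Gamma\subseteq Y$ be a continuum with $f_{k+1}(\Gamma)=[0,1]$, and let $J$ be $[0,\frac13]$ or $[\frac23,1]$. Then there is a continuum $\Gamma^*\subseteq H_{k+1}\Gamma$ with $f_{k+1}(\Gamma^*)\subseteq J$ and $f_k(\Gamma^*)=[0,1]$.}

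Choose $y\in\Gamma$ with $f_{k+1}(y)\in J\cap\{0,1\}$, and let $\Gamma'$ be its component in $\Gamma\cap f_{k+1}^{-1}(J)$. Each component of a proper closed subset of a continuum meets the boundary of that subset. So there is $y'\in\Gamma'$ with $|f_{k+1}(y)-f_{k+1}(y')|=\frac13$. By \eqref{average}, the set of $h\in H_{k+1}$ with $f_k(hy)\ne f_k(hy')$ has measure at least $\frac13$. By \eqref{small}, it contains an $h$ for which neither $hy$ nor $hy'$ lies in $D_k$. Then $f_k$ takes both values $0$ and $1$ on $\Gamma^*=h\Gamma'$. Since $f_{k+1}$ is $H_{k+1}$-invariant, the claim follows.

\medskip
Let $(J_k)_{k\ge1}$ be any sequence whose terms are $[0,\frac13]$ or $[\frac23,1]$, and let $r\geq1$. Start from $\Gamma=Y$ and apply the claim successively for $k=r-1,\dots,0$, with $J=J_{k+1}$. The inclusions obtained at earlier steps persist, because $f_j$ is $H_{k+1}$-invariant for $j\ge k+1$. The last continuum contains a point at which $f_0=\frac12$ and $f_k\in J_k$ for $1\le k\le r$. By compactness of $Y$, there is a point $x$ with
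$$f_0(x)=\tfrac12\quad\text{and}\quad f_k(x)\in J_k\ \text{ for all }k\ge1.$$
The first condition ensures that $x\in X$.

Now suppose that $x$ and $x'$ lie in a continuum $K\subseteq X$. For $g$ outside a compact set, $f$ takes only the values $0$ and $1$ on $gK$, and so $f(gx)=f(gx')$. Hence $f_k(x)-f_k(x')\to0$. Therefore two sequences $(J_k)$ that differ at infinitely many places give points in different continuum components. There are $2^{\aleph_0}$ sequences any two of which differ at infinitely many places.
\end{proof}

\section{An application to the number of ends}

\begin{theorem}\label{dichotomy}
Let a non-compact locally compact group $G$ act properly on a connected, locally compact space $X$ with $n$ ends, $2\le n<\infty$. Then exactly one of the following holds.

\textup{(a)} $n=2$, $\mu X=\varepsilon X$, the orbit space is compact, and $G$ acts properly by isometries on $\mathbb{R}$.

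\textup{(b)} $G$ is $\sigma$-elliptic, $\mu X$ is the one-point compactification, and $X$ has at least $2^{\aleph_0}$ continuum components.
\end{theorem}

\begin{proof}
If $G$ is not $\sigma$-elliptic, Propositions \ref{automatic} and \ref{two} for $Y=\varepsilon X$ give (a). If $G$ is $\sigma$-elliptic, it has no discrete infinite cyclic subgroup. By Proposition \ref{two}, the finite remainder of $\mu X$ is then a single point. Proposition \ref{many} for $Y=\varepsilon X$ completes (b). The two descriptions of $\mu X$ exclude each other.
\end{proof}

\begin{corollary}
Let $X$ be a connected, locally compact space with fewer than $2^{\aleph_0}$ continuum components, for instance a path connected one. If some non-compact locally compact group acts properly on $X$, then $X$ has one, two or infinitely many ends.
\end{corollary}

The bound cannot be improved, since the three-ended metrizable spaces of Theorem \ref{hanoi} have only $2^{\aleph_0}$ points. We finish by listing the possibilities for a given group.

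\begin{theorem}\label{list}
Let $G$ be a non-compact locally compact group. A connected, locally compact space with a proper $G$-action and

\textup{(a)} exactly one end always exists;

\textup{(b)} exactly two ends exists if and only if $G$ acts properly by isometries on $\mathbb{R}$ or is $\sigma$-elliptic;

\textup{(c)} exactly $n$ ends, for a given $3\le n<\infty$, exists if and only if $G$ is $\sigma$-elliptic;

\textup{(d)} infinitely many ends exists if and only if $G_0$ is compact.

\noindent Moreover, $\mu X=\varepsilon X$ holds for all proper actions of $G$ on connected, locally compact spaces if and only if $G_0$ is not compact.
\end{theorem}

\begin{proof}
Part (a) is Lemma \ref{KSspace}. The conditions in (b) and (c) are necessary by Theorem \ref{dichotomy}. They are sufficient by Theorem \ref{hanoi} and because $\mathbb{R}$ has two ends. If $G_0$ is compact, Theorem \ref{lamp} gives a space with infinitely many ends and $\mu X\ne\varepsilon X$.

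It remains to treat a proper action $(G,X)$ with $G_0$ non-compact (for paracompact $X$, compare \cite[Th. 7.1(b)]{MS}). Then neither $G_0$ nor $G$ has a compact open subgroup, so neither is $\sigma$-elliptic. The connected group $G_0$ acts properly on $X$ and fixes every end. If there were three or more ends, we could divide the space of ends into three non-empty clopen sets and collapse each to a point. This would give a $G_0$-equivariant compactification with a three-point remainder, contrary to Propositions \ref{automatic} and \ref{two}. So $X$ has at most two ends. The equality $\mu X=\varepsilon X$ is trivial if there is one end, and follows from Theorem \ref{dichotomy} if there are two.
\end{proof}

\end{document}
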